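# The double of the super Jordan plane in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch and Peña Pollastri proved that the Drinfeld double of the (restricted) super Jordan plane is an extension of a supercommutative Hopf superalgebra by the (restricted) enveloping algebra of $\mathfrak{osp}(1|2)$. We show that this is a rank one case of a general theorem, in which every contragredient Lie superalgebra occurs modulo its centre and the extension always splits. We also determine the Nichols algebras involved. In particular, every Cartan matrix of finite type gives a Nichols algebra of interacting Jordan blocks whose Gelfand–Kirillov dimension is the number of roots. This corrects the published classification for direct sums of blocks.

## 1. Introduction

### 1.1. Known results

The main results of [AP2, Theorems 3.5 and 4.6] are exact sequences of Hopf superalgebras

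$$\mathcal O(\mathfrak G)\hookrightarrow\widetilde{\mathcal D}\twoheadrightarrow U(\mathfrak{osp}(1|2)),\qquad \mathbf R\hookrightarrow\mathcal D\twoheadrightarrow\mathfrak u(\mathfrak{osp}(1|2))$$

for the doubles of the super Jordan plane and of its restricted version. Both kernels are supercommutative.

Analogous sequences are known for the Jordan plane [AP1], for the restricted Jordan plane in characteristic 2 [ABDF], and, most recently, for restricted Laistrygonian algebras [ABDFMP]. These results concern one Jordan block, or one block and one point, and are proved from explicit presentations. In [AN], the bosonizations of a family of finite-dimensional Nichols algebras containing the restricted Jordan plane are shown to be split abelian extensions.

Higher rank analogues appeared to be excluded. Indeed, [AAH, Theorem 1.10 and Section 6] asserts that the Nichols algebra of a sum of two blocks has infinite GK-dimension unless the blocks commute in the braided sense. We show that this assertion is false.

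### 1.2. Conventions

The field $\Bbbk$ is algebraically closed of characteristic $p\ge0$. If $p=2$, all spaces are purely even. If $p=3$, Lie superalgebras satisfy $[x,[x,x]]=0$ for odd $x$.

**If $p>0$, Lie superalgebras and their subalgebras are restricted unless stated otherwise, and $U(\mathfrak g)$ is the restricted enveloping algebra.** In all characteristics the PBW theorem holds and the primitive elements of $U(\mathfrak g)$ form $\mathfrak g$.

Koszul signs are suppressed in multilinear formulas. Equivalently, extend scalars to a Grassmann algebra and take all variables even. For a graded space, $^*$ denotes the graded dual.

### 1.3. The setting

Let $\Gamma=\mathbb Z^r$ if $p=0$ and $\Gamma=(\mathbb Z/p)^r$ if $p>0$, written multiplicatively. Let $V=\bigoplus_{g\in\Gamma}V_g$ be a finite-dimensional Yetter–Drinfeld supermodule over $\Bbbk\Gamma$. Its braiding is $c(v\otimes w)=(-1)^{|v||w|}gw\otimes v$ for $v\in V_g$. We write $\mathcal B(V)$ for its Nichols algebra.

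Call $V$ **two-step** if $(\gamma-1)(\gamma'-1)V=0$ for all $\gamma,\gamma'\in\Gamma$. In that case fix a $\Gamma$-graded subsuperspace $X$ such that $\Gamma$ acts trivially on $X$ and on $V/X$. Put

$$\mathfrak g_{-1}=V/X,\qquad \mathfrak g_0=\mathfrak h=\operatorname{Hom}(\Gamma,\Bbbk),\qquad \mathfrak g_1=X^*.$$

Here $\mathfrak h$ is even and abelian, with the pointwise $p$-th power as $p$-map. Thus $U(\mathfrak h)$ is the algebra of polynomial functions on $\Gamma$. For $\zeta\in\mathfrak h$, $v\in V_g$ and $e\in(X_{g'})^*$, define

$$[\zeta,\bar v]=-\zeta(g)\bar v,\qquad[\zeta,e]=\zeta(g')e,\qquad[\bar v,e](\gamma)=\langle\gamma v-v,e\rangle.\tag{1}$$

The two-step condition ensures that $[\bar v,e]\in\mathfrak h$. By Lemma 1 below, there is a unique $\mathbb Z$-graded Lie superalgebra $\mathfrak g=\bigoplus_d\mathfrak g_d$ with the following properties.

- **(G1)** Its part in degrees $-1,0,1$ is the one just described.
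- **(G2)** The subalgebra $\mathfrak n_\pm=\bigoplus_{d>0}\mathfrak g_{\pm d}$ is generated by $\mathfrak g_{\pm1}$.
- **(G3)** If $d\ge2$, $\xi\in\mathfrak g_{\pm d}$ and $[\xi,\mathfrak g_{\mp1}]=0$, then $\xi=0$.

Put $\mathfrak b=\mathfrak h\oplus\mathfrak n_+$. Let $\mathcal O_+\subset U(\mathfrak b)^*$ be spanned by the matrix coefficients of the finite-dimensional graded $U(\mathfrak b)$-supermodules on which $\mathfrak h$ acts diagonally with weights in $\Gamma\subset\mathfrak h^*$. Put

$$\mathcal O_-=U(\mathfrak n_-)^*,\qquad \mathcal O=\mathcal O_+\otimes\mathcal O_-.$$

These are supercommutative Hopf superalgebras. If $p=0$ and $\dim\mathfrak g<\infty$, then $\mathcal O$ is the function algebra of an algebraic supergroup with Lie superalgebra $\mathfrak b\times\mathfrak n_-$.

A *skew pairing* of Hopf superalgebras $H,K$ is an even bilinear form $\tau$ with $\tau(a,1)=\varepsilon(a)$, $\tau(1,k)=\varepsilon(k)$ and

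$$\tau(a,kk')=\tau(a_{(1)},k)\tau(a_{(2)},k'),\qquad\tau(aa',k)=\tau(a',k_{(1)})\tau(a,k_{(2)}).\tag{2}$$

Its *double* is the unique Hopf superalgebra $D$ containing $H$ and $K$ as Hopf subsuperalgebras such that multiplication $H\otimes K\to D$ is bijective and

$$\tau(a_{(1)},k_{(1)})\,k_{(2)}a_{(2)}=a_{(1)}k_{(1)}\,\tau(a_{(2)},k_{(2)}).\tag{3}$$

The paper [AP2] describes the same object using the convolution inverse of $\tau$.

For $H=\mathcal B(V)\#\Bbbk\Gamma$, let $H^\vee\subset H^*$ consist of the functionals $k$ such that $\gamma\mapsto k(\gamma a)$ is polynomial for every $a\in H$. We shall see that $H^\vee$ is a Hopf superalgebra. The **Drinfeld double** $D(H)$ is the double of the evaluation pairing between $H$ and $(H^\vee)^{\rm cop}$. If $\dim H<\infty$, it is the usual Drinfeld double.

### 1.4. New results

**Theorem A.** *Let $V$ be two-step and $H=\mathcal B(V)\#\Bbbk\Gamma$. There is an exact sequence of Hopf superalgebras*

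$$\mathcal O\hookrightarrow D(H)\twoheadrightarrow U(\mathfrak g).$$

*It splits: $D(H)$ is the bicrossed product $\mathcal O\#U(\mathfrak g)$ of the factorization $\mathfrak g\times\mathfrak g=\operatorname{diag}\mathfrak g\oplus(\mathfrak b\times\mathfrak n_-)$. If $p>0$ and $\dim\mathfrak g<\infty$, then $D(H)$ and $U(\mathfrak g)$ have the same simple modules.*

**Theorem B.** *Let $V$ be two-step. Then $\mathcal B(V)\cong U(\mathfrak n_+)^*\#U(\mathfrak n_-)$ as graded algebras, where $\mathfrak g_1^*$ and $\mathfrak g_{-1}$ have degree one. Write $(m_0|m_1)$ for the even and odd dimensions of $\mathfrak n_+\oplus\mathfrak n_-$.*

- *If $p=0$, then $\operatorname{GKdim}\mathcal B(V)$ is finite if and only if $\dim\mathfrak g$ is finite, and then it equals $m_0$.*
- *If $p>0$, then $\dim\mathcal B(V)$ is finite if and only if $\dim\mathfrak g$ is finite, and then it equals $p^{m_0}2^{m_1}$.*

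The main examples come from an arbitrary matrix $A=(a_{ij})\in\Bbbk^{r\times r}$ and arbitrary parities $|i|\in\mathbb Z/2$. Let $g_1,\dots,g_r$ be the standard generators of $\Gamma$. Let $V_A$ have a basis $x_i,y_i$ ($1\le i\le r$), of degree $g_i$ and parity $|i|$, with

$$g_ix_j=x_j,\qquad g_iy_j=y_j+a_{ji}x_j,\qquad X=\operatorname{span}(x_1,\dots,x_r).$$

Then $\mathfrak g$ is the contragredient Lie superalgebra $\mathfrak g(A)$ modulo its centre, or a $p$-envelope of this if $p>0$ (Section 6). The case $A=(-1)$ with odd parity gives the sequences of [AP2] for $\widetilde{\mathcal D}$ when $p=0$ and for $\mathcal D$ when $p>2$. In positive characteristic we treat Nichols algebras only, and do not generalize the infinite-dimensional covers also studied in [AP2] and [ABDFMP].

Now consider any direct sum of Jordan and super Jordan blocks in the sense of [AAH, §1.3.1]. After rescaling the $x_i$, its braiding is

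$$c(v\otimes x_j)=q_{ij}\,x_j\otimes v,\qquad c(v\otimes y_j)=q_{ij}(y_j+a_{ji}x_j)\otimes v,\qquad v\in\{x_i,y_i\},\tag{4}$$

with $q_{ij}\in\Bbbk^\times$, $q_{ii}=\pm1$ and $a_{ii}=2$.

**Theorem C.** *Let $p=0$. The Nichols algebra of (4) has finite GK-dimension if and only if the following three conditions hold.*

1. *$q_{ij}q_{ji}=1$ for all $i\ne j$.*
2. *$A$ is a Cartan matrix of finite type, possibly decomposable.*
3. *If $q_{ii}=-1$, then $a_{ij}$ is even for all $j$.*

*In that case the GK-dimension is the number of roots of the root system of $A$.*

Since Theorem C contradicts [AAH], Section 7 verifies the smallest counterexample by a direct calculation that is independent of the rest of the paper.

Our tools are classical. Graded Lie superalgebras with a given local part go back to V. Kac [K1]. Bicrossed products are due to G. I. Kac, Takeuchi [T] and Majid [M]. Their doubles were studied for finite and locally compact groups in [BGM, BV], and Section 4 is modelled on that situation. The main new step is that (G2) and (G3) force a bicrossed product to be the bosonization of a Nichols algebra.

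## 2. The Lie superalgebra

**Lemma 1.** *There is a unique graded Lie superalgebra satisfying (G1)–(G3).*

*Proof.* Let $\widetilde U$ be generated by $U(\mathfrak h)$ and $\mathfrak g_{\pm1}$, with (1) imposed as supercommutator relations. The diamond lemma gives

$$\widetilde U=T(\mathfrak g_{-1})\otimes U(\mathfrak h)\otimes T(\mathfrak g_1).$$

Indeed, the overlaps $e\zeta\bar v$ resolve because $[\bar v,e]=0$ unless $g=g'$. The overlaps with the relations of $U(\mathfrak h)$ resolve because $\mathfrak g_{\pm1}$ are $U(\mathfrak h)$-modules.

Let $\widetilde{\mathfrak n}_\pm\subset\widetilde U$ be the Lie subsuperalgebra generated by $\mathfrak g_{\pm1}$, and put $\widetilde{\mathfrak g}=\widetilde{\mathfrak n}_-\oplus\mathfrak h\oplus\widetilde{\mathfrak n}_+$. The Jacobi identity and $\operatorname{ad}(a^p)=(\operatorname{ad}a)^p$ show that $\widetilde{\mathfrak g}$ is stable under $\operatorname{ad}\mathfrak h$ and $\operatorname{ad}\mathfrak g_{\pm1}$, and then that it is closed under brackets. For $p>0$, Jacobson's formula shows that it is closed under $p$-th powers of even elements.

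Let $\mathfrak r$ be the sum of all graded ordinary ideals of $\widetilde{\mathfrak g}$ lying in degrees $|d|\ge2$. If $p>0$ and $a\in\mathfrak r$ is even and homogeneous, then $\mathfrak r+\Bbbk a^p$ is another such ideal. Hence $\mathfrak r$ is restricted.

The quotient $\mathfrak g=\widetilde{\mathfrak g}/\mathfrak r$ satisfies (G1) and (G2). For $d\ge2$, let $Z\subset\mathfrak g_d$ be the subspace killed by $\mathfrak g_{-1}$. It is $\mathfrak h$-stable, so $\sum_j(\operatorname{ad}\mathfrak g_1)^jZ$ is a graded ideal in degrees $\ge2$. Hence $Z=0$. Negative degrees are symmetric, so (G3) holds.

Any $\mathfrak g'$ satisfying (G1) and (G2) is the image of $\widetilde{\mathfrak g}$ under $\widetilde U\to U(\mathfrak g')$, and the kernel of $\widetilde{\mathfrak g}\to\mathfrak g'$ lies in $\mathfrak r$. If the image of $\mathfrak r$ were nonzero, a nonzero element of it with minimal $|d|$ would violate (G3). ∎

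By (G2), each $\mathfrak g_d$ is finite-dimensional, and $\mathfrak h$ acts on it diagonally with weights in $\Gamma$.

The algebra $\mathcal O_+$ is spanned by the functionals

$$hu\mapsto h(\gamma)\lambda(u)\qquad(h\in U(\mathfrak h),\ u\in U(\mathfrak n_+)),$$

where $\gamma\in\Gamma$ and $\lambda\in U(\mathfrak n_+)^*$. Matrix coefficients are clearly sums of such functionals, and all of them arise from truncations of modules induced from $\mathfrak h$. Thus, as an algebra,

$$\mathcal O_+=\Bbbk\Gamma\otimes C,\qquad C=\{\phi\in\mathcal O_+:\phi(hb)=\varepsilon(h)\phi(b)\}\cong U(\mathfrak n_+)^*.$$

Here $\gamma\in\Gamma$ is the character $hu\mapsto h(\gamma)\varepsilon(u)$.

## 3. Bicrossed products

We include a proof of the version that we need.

For elements of cocommutative Hopf superalgebras we use *group notation*. A variable occurring several times stands for the factors of its iterated coproduct, an omitted variable is evaluated by $\varepsilon$, and $m^{-1}$ means $S(m)$. Identities valid in groups remain valid in this notation, because cocommutative Hopf superalgebras are the group objects among cocommutative supercoalgebras.

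Let $\mathfrak s$ be a graded Lie superalgebra with finite-dimensional components. Suppose that $\mathfrak s=\mathfrak m\oplus\mathfrak l$ for graded subalgebras $\mathfrak m,\mathfrak l$. Put $M=U(\mathfrak m)$ and $L=U(\mathfrak l)$. By PBW there are unique coalgebra maps $\triangleright:L\otimes M\to M$ and $\triangleleft:L\otimes M\to L$ with

$$lm=(l\triangleright m)(l\triangleleft m).$$

As for groups, $\triangleright$ is a left action, $\triangleleft$ is a right action, $l\triangleright1=1$, $1\triangleleft m=1$, and

$$l\triangleright(mm')=(l\triangleright m)\big((l\triangleleft m)\triangleright m'\big),\qquad(ll')\triangleleft m=\big(l\triangleleft(l'\triangleright m)\big)(l'\triangleleft m).\tag{5}$$

For $\xi\in\mathfrak m$, the identity $l\xi=(\operatorname{ad}(l_{(1)})\xi)\,l_{(2)}$ gives

$$l\triangleright\xi=(\operatorname{ad}(l)\xi)_{\mathfrak m},\qquad l\triangleleft\xi=(\operatorname{ad}(l_{(1)})\xi)_{\mathfrak l}\;l_{(2)},\tag{6}$$

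where the subscripts $\mathfrak m,\mathfrak l$ denote the projections.

**Lemma 2.** *Let $F\subset L^*$ be a Hopf subsuperalgebra of the finite dual of $L$. Assume that*

- *$F$ contains the function $l\mapsto\lambda(\operatorname{ad}(l)\xi)$ for all $\xi\in\mathfrak s$ and $\lambda\in\mathfrak s^*$;*
- *$L\triangleright\xi$ is finite-dimensional for all $\xi\in\mathfrak m$.*

*Then $(m\cdot\phi)(l)=\phi(l\triangleleft m)$ makes $F$ an $M$-module algebra. There is a coaction $m\mapsto m_{[0]}\otimes m_{[1]}\in M\otimes F$ with $l\triangleright m=m_{[0]}\,m_{[1]}(l)$. The smash product $F\#M$ is a Hopf superalgebra, called the bicrossed product, with*

$$\Delta(\phi m)=\phi_{(1)}m_{(1)[0]}\otimes\phi_{(2)}m_{(1)[1]}m_{(2)}.\tag{7}$$

*Proof.* For $\xi\in\mathfrak m$, (6) gives

$$(\xi\cdot\phi)(l)=\phi_{(1)}\big((\operatorname{ad}(l_{(1)})\xi)_{\mathfrak l}\big)\,\phi_{(2)}(l_{(2)}).$$

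By the first assumption this is a sum of products of elements of $F$. So $F$ is $M$-stable, and it is a module algebra because $\triangleleft$ is a coalgebra map. The coaction exists on $\mathfrak m$ by the two assumptions. It extends to products by the first identity in (5) and the stability of $F$.

An element of $(F\#M)^{\otimes j}$ is determined by the map $L^{\otimes j}\to M^{\otimes j}$ that it defines. In these terms the product is

$$(aa')(l)=a(l_{(1)})_{(1)}\;a'\big(l_{(2)}\triangleleft a(l_{(1)})_{(2)}\big),$$

and (7) reads $\Delta(\phi m)(l,l')=\phi(ll')\,(l'\triangleright m)\otimes m$. Hence $\Delta(\phi m)\Delta(\phi'm')$ sends $(l,l')$ to

$$\phi(ll')\,\phi'\big((l\triangleleft(l'\triangleright m))(l'\triangleleft m)\big)\;(l'\triangleright m)\big((l'\triangleleft m)\triangleright m'\big)\otimes mm'.$$

By (5), this equals $\phi(ll')\phi'((ll')\triangleleft m)\,(l'\triangleright mm')\otimes mm'$, which is the value of $\Delta(\phi m\phi'm')$. So $\Delta$ is multiplicative.

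Both iterated coproducts of $\phi m$ send $(l,l',l'')$ to

$$\phi(ll'l'')\,(l'l''\triangleright m)\otimes(l''\triangleright m)\otimes m.$$

So $\Delta$ is coassociative. The counit is $\phi m\mapsto\phi(1)\varepsilon(m)$.

Finally, put $S(\phi m)=S(m_{[0]})S(\phi m_{[1]})$ and $a=\phi m$. Coassociativity of the coaction gives $S(a_{(1)})a_{(2)}=\varepsilon(\phi)S(m_{(1)})m_{(2)}=\varepsilon(a)$. Since $\triangleright$ is a coalgebra map, also

$$a_{(1)}S(a_{(2)})=\phi_{(1)}m_{[0](1)}S(m_{[0](2)})S(\phi_{(2)}m_{[1]})=\varepsilon(a).\qquad∎$$

The map $\pi(\phi m)=\varepsilon(\phi)m$ is a surjective Hopf map. Its kernel is $F^+(F\#M)=(F\#M)F^+$, because $F^+=\ker\varepsilon$ is $M$-stable. Since $(\mathrm{id}\otimes\pi)\Delta(\phi m)=\phi m_{(1)}\otimes m_{(2)}$, its coinvariants are $F$. So

$$F\hookrightarrow F\#M\twoheadrightarrow M\tag{8}$$

is exact. It is split by the colinear algebra section $m\mapsto m$ and the $F$-linear coalgebra retraction $\phi m\mapsto\phi\,\varepsilon(m)$.

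## 4. Three bicrossed products and a pairing

We apply Lemma 2 three times.

| Result | $\mathfrak s$ | $\mathfrak m$ | $\mathfrak l$ | $F$ |
|---|---|---|---|---|
| $\mathsf H=\mathcal O_+\#U(\mathfrak n_-)$ | $\mathfrak g$ | $\mathfrak n_-$ | $\mathfrak b$ | $\mathcal O_+$ |
| $\mathsf K=\mathcal O_-\#U(\mathfrak b)$ | $\mathfrak g$ | $\mathfrak b$ | $\mathfrak n_-$ | $\mathcal O_-$ |
| $\mathsf D=\mathcal O\#U(\mathfrak g)$ | $\mathfrak g\times\mathfrak g$ | $\operatorname{diag}\mathfrak g$ | $\mathfrak b\times\mathfrak n_-$ | $\mathcal O$ |

From now on $b\in U(\mathfrak b)$, $n\in U(\mathfrak n_-)$, $\phi\in\mathcal O_+$ and $\psi\in\mathcal O_-$. Write $\alpha=\alpha_-+\alpha_{\mathfrak b}$ according to $\mathfrak g=\mathfrak n_-\oplus\mathfrak b$. The third factorization is

$$(\alpha,\beta)=(\delta,\delta)+(\alpha_{\mathfrak b}-\beta_{\mathfrak b},\ \beta_--\alpha_-),\qquad\delta=\alpha_-+\beta_{\mathfrak b}.$$

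The first assumption of Lemma 2 follows from the description of $\mathcal O_\pm$. For the second, take $\xi\in\mathfrak g_d$. The elements $(\operatorname{ad}(b)\xi)_-$ lie in degrees $d\le j<0$, and the elements $(\operatorname{ad}(n)\xi)_{\mathfrak b}$ lie in degrees $0\le j\le d$. So they span finite-dimensional spaces.

By (6), for $\xi\in\mathfrak g$ we have in $\mathsf D$

$$\begin{aligned}
(b\otimes n)\triangleright\xi&=\varepsilon(n)(\operatorname{ad}(b)\xi)_-+\varepsilon(b)(\operatorname{ad}(n)\xi)_{\mathfrak b},\\
[\xi,\phi](b\otimes n)&=\varepsilon(n)\,\phi\big((\operatorname{ad}(b_{(1)})\xi)_{\mathfrak b}\,b_{(2)}\big)-\phi\big((\operatorname{ad}(n)\xi)_{\mathfrak b}\,b\big),\\
[\xi,\psi](b\otimes n)&=\varepsilon(b)\,\psi\big((\operatorname{ad}(n_{(1)})\xi)_-\,n_{(2)}\big)-\psi\big((\operatorname{ad}(b)\xi)_-\,n\big).
\end{aligned}$$

For $\xi\in\mathfrak n_-$, the first two lines reduce to the formulas defining $\mathsf H$. For $\xi\in\mathfrak b$, the first and third reduce to those defining $\mathsf K$. Hence $\mathsf H$ and $\mathsf K$ are Hopf subsuperalgebras of $\mathsf D$. The remaining cases say that, for $\xi\in\mathfrak b$ and $\eta\in\mathfrak n_-$,

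$$\begin{aligned}
[\xi,\phi]&=\phi_{(1)}\,\phi_{(2)}(\xi)-\phi_{(1)}(\xi_{[0]})\,\xi_{[1]}\phi_{(2)},\\
[\eta,\psi]&=\psi_{(1)}\,\psi_{(2)}(\eta)-\psi_{(1)}(\eta_{[0]})\,\eta_{[1]}\psi_{(2)}.
\end{aligned}\tag{9}$$

Filter $\mathsf D$ by PBW degree, with $\mathcal O$ in degree zero. Then $\phi n\psi b\equiv\phi\psi nb$ modulo lower terms. Hence multiplication $\mathsf H\otimes\mathsf K\to\mathsf D$ is bijective.

Multiplication $U(\mathfrak b)\otimes\mathcal O_-\to\mathsf K$ is also bijective, with $\psi b=b\,(b^{-1}\cdot\psi)$. We may therefore define

$$\tau(\phi n,\,b\psi)=\phi(b)\,\psi(n^{-1}).$$

**Proposition 3.** *The form $\tau$ is a nondegenerate skew pairing of $\mathsf H$ and $\mathsf K$, and $\mathsf D$ is its double.*

*Proof.* For $\gamma\in\Gamma$, $\phi\in C$, $h\in U(\mathfrak h)$ and $u\in U(\mathfrak n_+)$, we have

$$\tau(\gamma\phi n,\,hu\psi)=h(\gamma)\,\phi(u)\,\psi(n^{-1}).\tag{10}$$

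This is a tensor product of three nondegenerate pairings. The unit conditions are clear.

*Proof of (2).* Write $\triangleright,\triangleleft$ for the operations defining $\mathsf H$, and $\blacktriangleright,\blacktriangleleft$ for those defining $\mathsf K$. In a group, $bn=\tilde n\tilde b$ implies $n^{-1}b^{-1}=\tilde b^{-1}\tilde n^{-1}$ and $\tilde n^{-1}b=\tilde bn^{-1}$. Therefore

$$n^{-1}\blacktriangleleft b^{-1}=(b\triangleright n)^{-1},\qquad(b\triangleright n)^{-1}\blacktriangleright b=b\triangleleft n.\tag{11}$$

Since $b\psi b'\psi'=bb'(b'^{-1}\cdot\psi)\psi'$, the first identity in (11) gives

$$\tau(\phi n,\,b\psi b'\psi')=\phi(bb')\,\psi\big((b'\triangleright n)^{-1}\big)\,\psi'(n^{-1}).$$

By (7), this is the pairing of $\Delta(\phi n)$ with $b\psi\otimes b'\psi'$. This proves the first half of (2).

For the second half, let $k=b\psi$. Then

$$\Delta(k)=b_{(1)[0]}\psi_{(1)}\otimes b_{(2)}\big(S(b_{(3)})\cdot b_{(1)[1]}\big)\psi_{(2)}.$$

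Using both identities in (11), we get

$$\begin{aligned}
\tau(\phi'n',k_{(1)})\,\tau(\phi n,k_{(2)})&=\phi(b)\,\phi'\big((n^{-1}\blacktriangleleft b^{-1})\blacktriangleright b\big)\,\psi(n'^{-1}n^{-1})\\
&=\phi(b)\,\phi'(b\triangleleft n)\,\psi\big((nn')^{-1}\big)\\
&=\tau(\phi n\phi'n',k).
\end{aligned}$$

*Proof of (3).* Suppose that (3) holds on $P\otimes Q$ and on $P\otimes Q'$, where $P,Q,Q'$ are subcoalgebras. For $a\in P$, $k\in Q$ and $k'\in Q'$, (2) gives

$$\begin{aligned}
\tau(a_{(1)},k_{(1)}k'_{(1)})\,k_{(2)}k'_{(2)}a_{(2)}&=\tau(a_{(1)},k_{(1)})\,k_{(2)}a_{(2)}k'_{(1)}\,\tau(a_{(3)},k'_{(2)})\\
&=a_{(1)}k_{(1)}k'_{(1)}\,\tau(a_{(2)},k_{(2)}k'_{(2)}).
\end{aligned}$$

So (3) holds on $P\otimes QQ'$. The same argument applies to products in the first variable. It therefore suffices to check (3) on the generating subcoalgebras $\mathcal O_++\mathfrak n_-$ and $\mathcal O_-+\mathfrak b$.

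Let $\eta\in\mathfrak n_-$ and $\xi\in\mathfrak b$. Then $\Delta\xi=\xi_{[0]}\otimes\xi_{[1]}+1\otimes\xi$, and likewise for $\eta$. Moreover,

$$\tau(\phi,\psi)=\varepsilon(\phi)\varepsilon(\psi),\quad\tau(\phi,\xi)=\phi(\xi),\quad\tau(\eta,\psi)=-\psi(\eta),\quad\tau(\eta,\xi)=0.$$

For the pair $(\phi,\psi)$, equation (3) is the supercommutativity of $\mathcal O$. For $(\phi,\xi)$ and $(\eta,\psi)$, it is exactly (9). For $(\eta,\xi)$, its left side is $\xi\eta$, and its right side is

$$\eta\xi+\eta_{[0]}\,\eta_{[1]}(\xi)-\xi_{[0]}\,\xi_{[1]}(\eta)=\eta\xi+[\xi,\eta]_--[\eta,\xi]_{\mathfrak b}=\eta\xi+[\xi,\eta].$$

The two sides agree in $U(\mathfrak g)$. ∎

## 5. Proofs of Theorems A and B

The grading of $\mathfrak g$ makes $\mathsf D$ a graded Hopf superalgebra, where a functional supported in degree $d$ has degree $-d$. For $d\ge0$, let $\mathsf H^d$ be the part of $\mathsf H$ of degree $-d$, and $\mathsf K^d$ the part of $\mathsf K$ of degree $d$. Then $\mathsf H^0=\Bbbk\Gamma$, $\mathsf K^0=U(\mathfrak h)$, and $\tau(\mathsf H^d,\mathsf K^{d'})=0$ for $d\ne d'$. Put $C^d=C\cap\mathsf H^d$.

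**Lemma 4.** *The subspace $C\#U(\mathfrak n_-)$ is the subalgebra of $\mathsf H$ generated by $C^1$ and $\mathfrak g_{-1}$. Both $\mathsf H$ and $\mathsf K$ are generated by their components with superscripts $0$ and $1$.*

*Proof.* Since $\mathfrak h$ normalizes $\mathfrak n_-$, we have $h\triangleleft n=\varepsilon(n)h$ for $h\in U(\mathfrak h)$. Then (5) gives $(hb)\triangleleft n=h(b\triangleleft n)$. So $C$ is $\mathfrak n_-$-stable.

Let $C'$ be the smallest $\mathfrak n_-$-stable subalgebra of $C$ containing $C^1$. It is graded. We claim that no nonzero $e\in\mathfrak g_d$, $d\ge1$, is annihilated by $C'^d$. This is clear for $d=1$. For $d\ge2$ and $f\in\mathfrak g_{-1}$, (6) gives $e\triangleleft f=[e,f]$, so

$$(f\cdot\phi)(e)=\phi([e,f])\qquad\text{for }\phi\in C'^{\,d-1}.$$

If $C'^d$ annihilates $e$, then $[e,f]=0$ for all $f$ by induction. Hence $e=0$ by (G3), proving the claim.

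The annihilator of $\sum_{0<j<d}C^jC^{d-j}$ in $U(\mathfrak n_+)_d$ is the space of primitive elements of degree $d$, namely $\mathfrak g_d$. The claim therefore gives

$$C^d=C'^d+\sum_{0<j<d}C^jC^{d-j}.$$

By induction, $C'=C$. Since $f\cdot\phi=[f,\phi]$ in $\mathsf H$, and $U(\mathfrak n_-)$ is generated by $\mathfrak g_{-1}$, the assertions about $\mathsf H$ follow.

For $\mathsf K$, apply the same argument to the action of $\mathfrak n_+$ on $\mathcal O_-$. Here $f\blacktriangleleft e=[f,e]$ for $e\in\mathfrak g_1$ and $f\in\mathfrak g_{-d}$ with $d\ge2$. ∎

**Proposition 5.** *$\mathsf H\cong\mathcal B(V)\#\Bbbk\Gamma$ as graded Hopf superalgebras.*

*Proof.* Radford's theorem, applied to the projection $\mathsf H\to\mathsf H^0$, gives $\mathsf H=R\#\Bbbk\Gamma$. Here $R$, the algebra of right coinvariants, is a connected graded Hopf algebra in Yetter–Drinfeld supermodules. By Lemma 4, it is generated by $R^1$.

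Let $a\in R^d$ be primitive in $R$, with $d\ge2$. In $\mathsf H$ we have $\Delta a\in\mathsf H^d\otimes\mathsf H^0+\mathsf H^0\otimes\mathsf H^d$. By (2), $a$ annihilates $\mathsf K^1\mathsf K^{d-1}$, which equals $\mathsf K^d$ by Lemma 4. Nondegeneracy gives $a=0$. Therefore $R=\mathcal B(R^1)$.

It remains to identify $R^1$ with $V$. Choose a homogeneous complement $Y$ of $X$ in $V$. For $x\in X_g$, define $\hat x\in\mathcal O_+\cap\mathsf H^1$ by

$$\hat x(eh)=\langle x,e\rangle\,\varepsilon(h)\qquad(e\in\mathfrak g_1,\ h\in U(\mathfrak h)).$$

Then $\hat x(he)=h(g)\langle x,e\rangle$. Hence $\hat xg^{-1}\in C^1$ and $\Delta\hat x=\hat x\otimes1+g\otimes\hat x$.

For $y\in Y_g$, put $\hat y=\bar y\,g$. By (6) and (7), $\Delta\bar y=\bar y\otimes g^{-1}+1\otimes\bar y$. Hence $\Delta\hat y=\hat y\otimes1+g\otimes\hat y$.

Homogeneous bases of $X$ and $Y$ thus give elements of $R^1$ forming a basis of $\mathsf H^1$ as a right $\Bbbk\Gamma$-module. So $v\mapsto\hat v$ is an isomorphism $V\to R^1$ of $\Gamma$-graded superspaces.

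We check that it is $\Gamma$-linear. Each $\gamma\in\Gamma$ commutes with $\hat x$. For $y\in Y_g$, put $x=\gamma y-y\in X_g$. By (6) and (1),

$$(\bar y\cdot\gamma)(eh)=[e,\bar y](\gamma)\;h(g^{-1}\gamma)=-\langle x,e\rangle\;h(g^{-1}\gamma).$$

This says that $\bar y\gamma-\gamma\bar y=-\hat xg^{-1}\gamma$. Hence $\gamma\hat y\gamma^{-1}=\hat y+\hat x=\widehat{\gamma y}$. ∎

**Proof of Theorem A.** Identify $H$ with $\mathsf H$ by Proposition 5. Formula (10) shows that $k\mapsto\tau(-,k)$ is a bijection $\mathsf K\to H^\vee$. By (2), $H^\vee$ is then a Hopf subsuperalgebra of the finite dual of $H$, and $\mathsf K\cong(H^\vee)^{\rm cop}$. Proposition 3 gives $D(H)\cong\mathsf D$, and (8) is the required split exact sequence.

Suppose that $p>0$ and $\dim\mathfrak g<\infty$. The algebra $\mathcal O$ is the tensor product of $\Bbbk\Gamma$, where $\Gamma$ is a $p$-group, with two finite-dimensional connected graded algebras. So $\mathcal O^+$ is nilpotent. The ideal $\mathcal O^+\mathsf D=\mathsf D\mathcal O^+$ is then nilpotent and kills every simple module. ∎

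**Proof of Theorem B.** The antipode of $\mathsf H=R\#\Bbbk\Gamma$ is bijective, and $S(\hat v)=-g^{-1}\hat v$ for $v\in V_g$. As $V_g$ is $\Gamma$-stable, $S(R^1)=C^1\oplus\mathfrak g_{-1}$. By Lemma 4, $S$ restricts to an anti-isomorphism of superalgebras $R\to C\#U(\mathfrak n_-)$.

Because $C$ is supercommutative, this smash product has an anti-automorphism that is the identity on $C$ and $-1$ on $\mathfrak n_-$. Composing the two maps gives the stated isomorphism. The assertion for $p>0$ follows from PBW.

Let $p=0$, and let $(\mu_d|\nu_d)$ be the even and odd dimensions of $\mathfrak g_d$. The Hilbert series of $\mathcal B(V)$ is

$$\prod_{d\ne0}\frac{(1+t^{|d|})^{\nu_d}}{(1-t^{|d|})^{\mu_d}}.$$

If $\dim\mathfrak g<\infty$, this gives $\operatorname{GKdim}\mathcal B(V)=m_0$, since $\mathcal B(V)$ is generated in degree one.

Otherwise, by (G2), one of $\mathfrak n_\pm$ has a nonzero component in every degree of the corresponding sign. Then $\dim\mathcal B^d(V)$ is at least the number of partitions of $d$ into distinct parts. This grows faster than any polynomial. ∎

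## 6. Examples and proof of Theorem C

### 6.1. Contragredient Lie superalgebras

For $V=V_A$, let $(e_i)$ be the basis dual to $(x_i)$, and define $h_i\in\mathfrak h$ by $h_i(g_j)=a_{ij}$. With $f_i=\pm\bar y_i$ for suitable signs, (1) gives

$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=a_{ij}e_j,\qquad[h_i,f_j]=-a_{ij}f_j.$$

Let $\mathfrak g(A)$ be the ordinary contragredient Lie superalgebra built on a realization of $A$ with linearly independent simple roots $\alpha_i$, as in [K2, Chapter 1]. Let $\mathfrak c=\bigcap_i\ker\alpha_i$ be its centre. With the principal grading, $\mathfrak g(A)/\mathfrak c$ satisfies (G1)–(G3) as an ordinary Lie superalgebra.

For $p=0$, Lemma 1 gives $\mathfrak g=\mathfrak g(A)/\mathfrak c$. So all finite-dimensional simple Lie algebras occur in Theorem A, as do $\mathfrak{pgl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$. In each case $\operatorname{GKdim}\mathcal B(V_A)$ is the number of even roots.

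For $p>0$, the same uniqueness argument identifies $\mathfrak g(A)/\mathfrak c$ with the ordinary subalgebra $\mathfrak g'\subset\mathfrak g$ generated by $\mathfrak h$ and $\mathfrak g_{\pm1}$. This is an ideal, because its normalizer is restricted. For $d\ge2$, (G3) embeds $\mathfrak g_{\pm d}$ in $\operatorname{Hom}(\mathfrak g_{\mp1},\mathfrak g'_{\pm(d-1)})$. Hence **$\mathcal B(V_A)$ is finite-dimensional if and only if $\mathfrak g(A)$ is.**

For example, let $p>3$ and let $A$ be purely even of finite type, with root system $\Phi$. The Lie algebra of the adjoint Chevalley group satisfies (G1)–(G3), since the structure constants between root vectors whose sum is a root lie in $\{\pm1,\pm2,\pm3\}$. Thus $\dim\mathcal B(V_A)=p^{|\Phi|}$.

### 6.2. The super Jordan plane

Take $A=(-1)$ with odd parity. Then $V_A$ is the Yetter–Drinfeld supermodule used in [AP2], and $\mathfrak g=\mathfrak{osp}(1|2)$. By [AP2, Remarks 3.4 and 4.5], $D(H)$ is $\widetilde{\mathcal D}$ for $p=0$ and $\mathcal D$ for $p>2$. In the notation of that paper, the splitting is

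$$\psi_+\mapsto u_2,\qquad\psi_-\mapsto x_2\,\widetilde{\mathbf g}^{-1},\qquad h\mapsto-\zeta.$$

### 6.3. Adding a point

Let $p=0$ and let $A$ be purely even of finite type. Add a free generator $g_*$ to $\Gamma$, and add to $V_A$ an even invariant vector $z$ of degree $g_*$. Let $g_*$ fix $X$ and act by $g_*y_j=y_j-\lambda_jx_j$.

Let $L(\lambda)$ be the simple $\mathfrak g(A)$-module of highest weight $h_j\mapsto\lambda_j$, with its highest weight vector $\bar z$ in degree $-1$. Then $(\mathfrak g(A)\oplus\Bbbk)\ltimes L(\lambda)$, with $L(\lambda)$ abelian and $\Bbbk$ acting on it by scalars, satisfies (G1)–(G3). Hence

$$\operatorname{GKdim}\mathcal B(V_A\oplus\Bbbk z)=|\Phi|+\dim L(\lambda).$$

For $A=(2)$ and $\lambda=\mathscr G\in\mathbb N$, this is the known value $\mathscr G+3$ for the Laistrygonian algebra [AAH, Table 2].

### 6.4. Proof of Theorem C

*Condition 1 is necessary.* Suppose that $q_{ij}q_{ji}\ne1$. Passing to a braided subspace, we may assume that $r=2$. Rescaling the $x_i$ shows that the braidings (4) with matrices $A$ and $tA$ are isomorphic for $t\ne0$. The dimension of $\mathcal B^d$ is the rank of the quantum symmetrizer, so it cannot increase at $t=0$.

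At $t=0$ the braiding is of diagonal type, and its Dynkin diagram is a 4-cycle. No such diagram occurs in Heckenberger's classification of diagonal braidings with finite root system [H]. By [AG], a Nichols algebra of diagonal type has finite GK-dimension if and only if its root system is finite. So the GK-dimension is infinite at $t=0$, and hence at $t=1$.

*Reduction to $V_A$.* Assume condition 1. Define parities by $q_{ii}=(-1)^{|i|}$ and put $\sigma_{ij}=(-1)^{|i||j|}q_{ij}$. Then $\sigma_{ii}=\sigma_{ij}\sigma_{ji}=1$. Multiply each tensor whose factors lie in the blocks $i_1,\dots,i_d$ by

$$\prod_{k<l,\ i_k<i_l}\sigma_{i_ki_l}.$$

This map intertwines the braid group actions defined by (4) and by $V_A$. The two Nichols algebras therefore have the same Hilbert series. By Theorem B, it remains to decide when $\dim\mathfrak g<\infty$.

*Conditions 2 and 3 are necessary.* Let $\dim\mathfrak g<\infty$ and $i\ne j$. Put $v_k=(\operatorname{ad}e_i)^ke_j$. Induction gives $[f_i,v_k]=c_kv_{k-1}$, where

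$$c_k=\begin{cases}-k(a_{ij}+k-1)&\text{if }|i|=0,\\ a_{ij}+k-1&\text{if }|i|=1\text{ and }k\text{ is odd},\\ k&\text{if }|i|=1\text{ and }k\text{ is even}.\end{cases}$$

For the least $k\ge1$ with $v_k=0$, we must have $c_k=0$. So $a_{ij}=1-k$, and $k$ is odd if $|i|=1$. In particular, $a_{ij}=0$ if and only if $[e_i,e_j]=0$, which is symmetric in $i$ and $j$. Thus $A$ is a generalized Cartan matrix satisfying condition 3.

The weights of $\mathfrak g$ form a finite subset of the root lattice containing the simple roots. By $\mathfrak{sl}_2$-theory, this set is stable under the simple reflections. For $|i|=1$, use the copy of $\mathfrak{sl}_2$ spanned by $[e_i,e_i]$, $h_i$ and $[f_i,f_i]$. Hence the Weyl group is finite, and $A$ has finite type [K2, Proposition 4.9].

*Sufficiency.* Under conditions 2 and 3, each connected component of $A$ is either purely even, or of type $B_n$ ($n\ge1$) with exactly the short simple root odd. So $\mathfrak g$ is a direct sum of simple Lie algebras and copies of $\mathfrak{osp}(1|2n)$ [K1]. The latter has $2n^2$ even roots, which is the number of roots of $B_n$. Theorem B gives the stated GK-dimension. ∎

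## 7. A direct check in type $A_2$

Take $p=0$, $r=2$, all $q_{ij}=1$, and $a_{12}=a_{21}=-1$ in (4). These are two Jordan blocks with $c^2(x_1\otimes y_2)=x_1\otimes(y_2-x_2)$, so they do not commute in the braided sense. We prove directly that $\operatorname{GKdim}\mathcal B(V_A)\le6$.

In $H=\mathcal B(V_A)\#\Bbbk\mathbb Z^2$, put $k_i=g_i^{-1}$, $t_i=x_ik_i$ and $f_i=y_ik_i$. Then

$$[t_i,k_j]=0,\qquad[f_i,k_j]=a_{ij}t_ik_j,\qquad\Delta z=z\otimes k_i+1\otimes z\quad(z=t_i,f_i).$$

For a polynomial $z$ in the $t_i,f_i$ of bidegree $(d_1,d_2)$, put

$$\partial z=\Delta z-z\otimes k_1^{d_1}k_2^{d_2}-1\otimes z.$$

Skew-primitive elements of $H$ have degree at most one. So $\partial z=0$ implies $z=0$ whenever $d_1+d_2\ge2$.

First,

$$\partial(t_it_j)=t_i\otimes t_jk_i+t_j\otimes t_ik_j,\qquad\partial[f_i,t_j]=a_{ij}\,t_j\otimes t_ik_j.$$

With $s=-[f_2,t_1]$ and $s'=-[f_1,t_2]$, it follows that

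$$[t_1,t_2]=0,\qquad[f_i,t_i]=t_i^2,\qquad s+s'=t_1t_2.$$

By the Jacobi identity, $s$ commutes with each $k_j$. Then $\partial[s,t_j]=0$, so $[s,t_j]=0$.

Next, $[f_2,k_1k_2]=t_2k_1k_2$ and $[f_2,t_2k_1]=0$. Therefore

$$\partial[f_2,s]=-s\otimes t_2k_1k_2+s\otimes[f_2,k_1k_2]+t_1\otimes[f_2,t_2k_1]=0.$$

So $[f_2,s]=0$, and by symmetry $[f_1,s']=0$. Thus $t_1,t_2,s$ generate a commutative algebra that is stable under $\operatorname{ad}f_1$ and $\operatorname{ad}f_2$.

Finally, put $f_3=[f_1,f_2]$. Then $\partial f_3=f_1\otimes t_2k_1-f_2\otimes t_1k_2$. The relations above give

$$[f_1,t_2k_1]=(2s+s')k_1=-[f_2,t_1k_1],$$

and so

$$[f_3,k_1]=-[f_1,t_2k_1]-2[f_2,t_1k_1]=(2s+s')k_1.$$

Hence all three terms vanish in

$$\partial[f_1,f_3]=f_3\otimes\big([f_1,k_1k_2]-t_1k_1k_2\big)+f_1\otimes\big([f_1,t_2k_1]-[f_3,k_1]\big)-f_2\otimes[f_1,t_1k_2].$$

So $[f_1,f_3]=0$, and by symmetry $[f_2,f_3]=0$.

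The algebra generated by $t_1,t_2,f_1,f_2$ is therefore spanned by the ordered monomials in the six homogeneous elements $t_1,t_2,s,f_1,f_2,f_3$. It is the image of $\mathcal B(V_A)$ under the bijective antipode of $H$. Hence $\operatorname{GKdim}\mathcal B(V_A)\le6$, in agreement with Theorem C and contrary to [AAH, Theorem 1.10].
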